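\documentclass[english,a4paper,preprint]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{babel}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Jeans instability with heat in general relativity: an exact count of the growing modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The growing radial modes of a viscous, heat conducting sphere in thermal equilibrium are counted exactly in general relativity, without expanding in the gravitational field or in the transport coefficients. If the heat relaxation time satisfies $\tau\geq\kappa T/(\varepsilon+p)$, as it does in the stable Israel-Stewart theories and in the Landau-Lifshitz theory, every growing mode is non-oscillatory. The number of these modes is independent of all transport coefficients and can be read from the equilibrium solutions. For a sphere in a rigid container it is the number of directions in which the entropy increases at fixed mass and particle number. If the inequality fails anywhere, as it does for Eckart's heat-acceleration coupling, the growth rates are unbounded. The gravitational modes then survive in the same number below a spectral gap, provided that Eckart's time scale is less than half the dynamical one. On a homogeneous background the exact threshold is $k_J^2=4\pi G(\varepsilon+p)\,[3+(\partial\varepsilon/\partial p)_{\mu/T}]$.
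\end{abstract}

\maketitle

\section{Introduction}

Gravitational structures form where pressure fails to support matter against its own weight, and the criterion of Jeans \cite{Jeans} states when this happens in an ideal fluid. Real matter also conducts heat. In Newtonian theory conduction replaces the adiabatic speed of sound in that criterion by the isothermal one \cite{Kato}. In relativity heat has inertia and weight as well, so the answer might depend on the law that governs its flow.

Mondrag\'on Su\'arez and Sandoval-Villalbazo \cite{MS} examined this question for Eckart's law \cite{Eckart} in a uniform fluid with a weak gravitational field. From an approximate root of the dispersion relation they concluded that the instability of Hiscock and Lindblom \cite{HL85} overwhelms gravity, and they left open the case of second order and of alternative first order laws. The first order law of Ref.~\cite{SGG} was later studied in the same weak field setting \cite{MSG,Mendez}.

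For relativistic stars, Lindblom and Hiscock \cite{LH83} built an energy functional that includes dissipation and derived necessary conditions for stability. More recently, Caballero and Yunes \cite{CY} obtained radial stability conditions with heat conduction to first order in small transport coefficients. At finite values of these coefficients, radial spectra have been computed numerically for particular models, without heat conduction \cite{KR} and with it \cite{Guerrieri}. The thermodynamic stability of such bodies has been studied separately \cite{SWZ,Roupas,GSW}, and Green, Schiffrin and Wald \cite{GSW} state the expectation that dissipation turns a thermodynamic instability into a dynamical one. In Newtonian gravity the two onsets have been matched in fluid models of the isothermal sphere \cite{SB}. Cheng, Lin and Wang \cite{CLW} have counted the unstable modes of Newtonian viscous barotropic stars by extending the Kelvin-Tait-Chetaev theorem. We know of no such count for a relativistic fluid that conducts heat.

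Here we establish this count from the full linearized Einstein equations, for a class of laws that contains those of Eckart, Landau-Lifshitz and Israel-Stewart. It gives a necessary and sufficient condition for radial mode stability at finite transport coefficients. It also proves the expectation of Ref.~\cite{GSW} for radial fluctuations of a confined sphere. Section two contains the transport equations and the equilibrium states. In section three the linearized system is brought to a symmetric form, its growing modes are located and counted, and the exact Jeans wave number is derived. Section four discusses the results and their limits.

\section{Transport equations and thermal equilibrium in Eckart's frame}

We set $G=c=k_B=1$ and use the signature $(-+++)$. The particle flux $nu^\mu$ is conserved, and the source of Einstein's equations is
\begin{equation}
T^{\mu\nu}=\varepsilon u^\mu u^\nu+(p+\Pi)h^{\mu\nu}+\pi^{\mu\nu}+q^\mu u^\nu+u^\mu q^\nu .
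\end{equation}
Here $\varepsilon$ is the energy density, $h^{\mu\nu}=g^{\mu\nu}+u^\mu u^\nu$, $q^\mu$ is the heat flux, and $\Pi$ and $\pi^{\mu\nu}$ are the bulk and shear stresses. To linear order about a static equilibrium, the Israel-Stewart laws \cite{IS,HL83} have the form
\begin{align}
\tau_0\dot\Pi+\Pi&=-\zeta\left(\theta-a_0q^\mu{}_{;\mu}-f_0^\mu q_\mu\right),\label{bulk}\\
\tau_2\dot\pi_{\mu\nu}+\pi_{\mu\nu}&=-2\eta\left\langle u_{\mu;\nu}-a_2q_{\mu;\nu}-f_{2\mu}q_\nu\right\rangle,\label{shear}\\
\tau\dot q^\mu+q^\mu&=-\kappa Th^{\mu\nu}\left(T_{,\nu}/T+\dot u_\nu+Y_\nu\right),\label{heat}\\
Y_\nu&=-T(a_0\Pi/T)_{,\nu}-T(a_2\pi_\nu{}^\rho/T)_{;\rho}+f_{0\nu}\Pi+f_2^\rho\pi_{\rho\nu}.\label{Y}
\end{align}
A dot denotes $u^\mu\nabla_\mu$, $\theta=u^\mu{}_{;\mu}$, and the brackets take the spatial, symmetric, traceless part. The coefficients are smooth, with
\begin{equation}
\kappa>0,\qquad \zeta,\ \eta,\ \tau,\ \tau_0,\ \tau_2\geq0 .
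\end{equation}
The couplings $a_0,a_2$ are arbitrary, and $f_0,f_2$ are arbitrary smooth radial vector fields of the background. We write
\begin{equation}
w=\varepsilon+p,\qquad \alpha=\mu/T,\qquad \tau_*=\kappa T/w ,
\end{equation}
where $\mu$ is the chemical potential, rest mass included.

Eckart's theory is the case in which all relaxation times and couplings vanish. The stability conditions for second order theories in flat spacetime imply $\tau>\tau_*$ \cite{HL83}. For $\tau=\tau_*$ and no viscosity, the equation of motion turns Eq.~(\ref{heat}) into $q^\mu=(\kappa nT^2/w)h^{\mu\nu}\alpha_{,\nu}$, an acceleration-free first order law of the type used in Refs.~\cite{SGG,MSG}. The viscous Landau-Lifshitz theory, whose velocity is $u^\mu+q^\mu/w$, corresponds to $\tau=\tau_*$, $\tau_0=\tau_2=0$, $a_0=a_2=-1/w$, $f_0=-\nabla(1/w)$ and $f_2=f_0-\dot u/w$.

We take $\varepsilon$ and $\alpha$ as state variables and define
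\begin{equation}
c_\alpha^2=\left(\frac{\partial p}{\partial\varepsilon}\right)_\alpha,\qquad
\chi=\left(\frac{\partial n}{\partial\alpha}\right)_\varepsilon,\qquad
\gamma=w\left(\frac{\partial n}{\partial\varepsilon}\right)_\alpha-n .
\end{equation}
The entropy density $\sigma(\varepsilon,n)$ obeys $d\sigma=d\varepsilon/T-\alpha\,dn$ and $\sigma+\alpha n=w/T$. Hence $d(w/T)=d\varepsilon/T+n\,d\alpha$. This identity and its Maxwell relation give
\begin{gather}
dp=\frac{w}{T}dT+nT\,d\alpha=c_\alpha^2d\varepsilon-T\gamma\,d\alpha,\qquad
dn=\frac{n+\gamma}{w}d\varepsilon+\chi\,d\alpha,\label{thermo}\\
-d^2\sigma=\frac{c_\alpha^2}{wT}\,d\varepsilon^2+\chi\,d\alpha^2 .\label{hess}
\end{gather}
We assume that the equation of state is smooth near the states that occur, that $\varepsilon,n,T,w>0$, and that $\sigma$ has a negative definite Hessian. The last condition means $c_\alpha^2>0$ and $\chi>0$.

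The background is a regular static sphere $0\leq r\leq R$, with
\begin{equation}
g=-e^{2\phi}dt^2+e^{2\lambda}dr^2+r^2g_{S^2},\qquad e^{-2\lambda}=1-2m/r,\qquad dV=4\pi r^2e^\lambda dr .
\end{equation}
Thermal equilibrium means that $\alpha$ and $T_\infty=Te^\phi$ are constant. With a prime for $\partial_r$, the field equations imply
\begin{gather}
m'=4\pi r^2\varepsilon,\qquad p'=-w\phi',\qquad \phi'+\lambda'=4\pi rwe^{2\lambda},\label{tov}\\
\phi''+\phi'^2-\phi'\lambda'+(\phi'-\lambda')/r=8\pi pe^{2\lambda}.\label{tang}
\end{gather}
The boundary is thermally insulating. It is either a rigid wall at fixed $R$, or the free surface of a self-bound body, where $p=0$ and $w>0$. Surfaces at which the density vanishes are treated in Sec.~\ref{vanish}. For either boundary the equilibria form a smooth family labelled by $\alpha$ and the central density $\varepsilon_c$, with total mass $M(\varepsilon_c,\alpha)$ and particle number $N(\varepsilon_c,\alpha)$.

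\section{Linearized equations: number of growing modes}

\subsection{Radial fluctuations}

We keep $r$ as the areal radius. Let $v$, $q$ and $\varpi$ be the radial orthonormal components of the velocity, the heat flux and the shear stress. Let $\delta N(t,r)$ be the fluctuation of the number of particles inside $r$. Einstein's equations and particle conservation give
\begin{gather}
\delta m'=4\pi r^2\delta\varepsilon,\qquad \partial_t\delta m=-4\pi r^2e^{\phi-\lambda}(wv+q),\label{dm}\\
\delta\phi'=e^{2\lambda}\left[(1+2r\phi')\,\delta m/r^2+4\pi r(\delta p+\Pi+\varpi)\right],\label{dphi}\\
\delta N'=4\pi r^2e^\lambda(\delta n+n\,\delta\lambda),\qquad \partial_t\delta N=-4\pi r^2e^\phi nv .\label{dN}
\end{gather}
The equation of motion is
\begin{equation}
e^{\lambda-\phi}\partial_t(wv+q)+\delta p'+(\delta\varepsilon+\delta p)\phi'+w\,\delta\phi'+F=0,\label{euler}
\end{equation}
where $F=(\Pi+\varpi)'+\phi'(\Pi+\varpi)+3\varpi/r$. The energy balance follows from Eq.~(\ref{dm}), and the tangential Einstein equation follows from the Bianchi identity.

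We introduce two unknowns $\Xi$ and $b$ through
\begin{equation}
\delta m=-we^\phi\,\Xi,\qquad \delta N=b-ne^{\lambda+\phi}\,\Xi ,\label{unknowns}
\end{equation}
and abbreviate
\begin{equation}
\xi=\frac{e^\phi\Xi}{4\pi r^2},\qquad y=\frac{wb}{4\pi r^2n},\qquad z=e^\lambda\xi-\frac{y}{w}.
\end{equation}
The time derivatives in Eqs.~(\ref{dm}) and (\ref{dN}) become
\begin{equation}
wv+q=we^{\lambda-\phi}\partial_t\xi,\qquad q=e^{-\phi}\partial_ty,\qquad v=e^{-\phi}\partial_tz .
\end{equation}
Thus $\xi$ is the displacement of the energy, $z$ is the proper displacement of the particles, and $y$ is a heat displacement in the sense of Biot \cite{Biot}.

Put $\Delta=\delta+\xi\partial_r$. Since $\delta\lambda=-(\phi'+\lambda')\xi$ and $(we^\phi)'=e^\phi\varepsilon'$, the radial derivatives in Eqs.~(\ref{dm}) and (\ref{dN}) give
\[
4\pi r^2\Delta\varepsilon=-we^\phi\Xi',\qquad 4\pi r^2e^\lambda\Delta n=b'-ne^{\lambda+\phi}\Xi' .
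\]
Using Eq.~(\ref{thermo}) and $\Delta\alpha=\delta\alpha$, we find
\begin{equation}
4\pi r^2e^\lambda\chi\,\delta\alpha=b'+\gamma e^{\lambda+\phi}\Xi',\qquad
e^{\lambda+2\phi}\Delta p=-P\Xi'-T_\infty\gamma e^{\lambda+\phi}\delta\alpha .\label{dalpha}
\end{equation}
Here and below,
\begin{equation}
W=\frac{we^{3\lambda+\phi}}{4\pi r^2},\quad P=c_\alpha^2e^{2\phi-2\lambda}W,\quad
U=e^{2\phi-2\lambda}\Big(\phi'^2+\frac{4\phi'}{r}-8\pi pe^{2\lambda}\Big)W .
\end{equation}

Now insert Eq.~(\ref{dphi}), $\delta\varepsilon=-(r^2w\xi)'/r^2$ and $\delta p=\Delta p+w\phi'\xi$ in Eq.~(\ref{euler}). The explicit terms in $\xi'$ cancel. Those in $\xi$ add up to $w\xi[\phi''-\phi'\lambda'-(3\phi'+\lambda')/r]$, which is simplified with Eq.~(\ref{tang}). After multiplication by $e^{\lambda+2\phi}$ the result is
\begin{equation}
W\partial_t^2\Xi-U\Xi+\left[e^{\lambda+2\phi}(\Delta p+\Pi+\varpi)\right]'+3e^{\lambda+2\phi}\varpi/r=0 .\label{eqXi}
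\end{equation}
Next we eliminate the acceleration from Eq.~(\ref{heat}) with the equation of motion, keeping all its terms, and use Eq.~(\ref{thermo}). With $Y$ the radial component of $Y_\nu$, this gives
\begin{equation}
\frac{q+(\tau-\tau_*)e^{-\phi}\partial_tq}{\kappa T}-\frac{e^{-\lambda}}{w}\left(nT\delta\alpha'+F\right)+Y=0 .\label{eqb}
\end{equation}

Consider a time dependence $e^{st}$ with $\re s>0$, and let $\hat s=se^{-\phi}$. The radial and tangential expansion rates of the fluid are $\hat se_r$ and $\hat se_t$, where $e_r=\delta\lambda+e^{-\lambda}z'$ and $e_t=e^{-\lambda}z/r$. Let $j^\mu$ be the radial vector with orthonormal component $e^{-\phi}y$, so that $q^\mu=sj^\mu$. Equations (\ref{bulk}) and (\ref{shear}) become $\Pi=-g_0E_0$ and $\varpi=-g_2E_2$, with
\begin{align}
g_0&=\frac{\zeta\hat s}{1+\tau_0\hat s},&
E_0&=e_r+2e_t-e^\phi\left(a_0j^\mu{}_{;\mu}+f_0^\mu j_\mu\right),\\
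g_2&=\frac43\,\frac{\eta\hat s}{1+\tau_2\hat s},&
E_2&=e_r-e_t-\tfrac32e^\phi\left\langle a_2j_{\mu;\nu}+f_{2\mu}j_\nu\right\rangle_{\hat r\hat r}.
\end{align}
The strains $E_0$ and $E_2$ are real first order differential expressions in $X=(\Xi,b)$, and they do not contain $s$. The boundary conditions are $b(R)=0$, together with $\Xi(R)=0$ at a wall or $\Delta p+\Pi+\varpi=0$ at a free surface.

\subsection{Symmetric form of the equations}

Let $\mathcal H$ be the Hilbert space of pairs $X$ with $X(0)=0$, $b(R)=0$ and
\[
\|X\|^2=\int_0^R\left(|\Xi'|^2+|b'|^2\right)r^{-2}dr<\infty .
\]
At a wall we also require $\Xi(R)=0$. Take a real test pair $\tilde X\in\mathcal H$ that vanishes near the center; such pairs span a dense subspace. Multiply Eq.~(\ref{eqXi}) by $\tilde\Xi\,dr$ and Eq.~(\ref{eqb}) by $e^\phi\tilde y\,dV$, add, and integrate by parts. The boundary terms vanish by the conditions above. The terms in $\delta\alpha$ combine into
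\[
T_\infty\int\delta\alpha\left(\tilde b'+\gamma e^{\lambda+\phi}\tilde\Xi'\right)dr=T_\infty\int\chi\,\delta\alpha\,\delta\tilde\alpha\,dV .
\]
The viscous terms other than $Y$ are $\int4\pi r^2e^\phi[\tilde zF-e^\lambda\delta\tilde\lambda\,(\Pi+\varpi)]\,dr$, and they become
\[
-\int e^\phi\left[\Pi(\tilde e_r+2\tilde e_t)+\varpi(\tilde e_r-\tilde e_t)\right]dV .
\]
The remaining term is $\int e^\phi\tilde yY\,dV=T_\infty\int(\tilde j^\nu Y_\nu/T)\sqrt{-g}\,d^3x$. By Eq.~(\ref{Y}) and the divergence theorem, it completes the two brackets to $\tilde E_0$ and $\tilde E_2$.

The mode equations are therefore $L_s(X,\tilde X)=0$ for all $\tilde X\in\mathcal H$, where $L_s$ is the sesquilinear form with diagonal
\begin{equation}
L_s[X]=K[X]+s^2I[\Xi]+\int\left\{\frac{\hat s\,[1+(\tau-\tau_*)\hat s]}{\kappa T}|y|^2+g_0|E_0|^2+g_2|E_2|^2\right\}e^\phi dV,\label{L}
\end{equation}
and
\begin{gather}
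K[X]=Q[\Xi]+T_\infty\int\chi|\delta\alpha|^2dV,\label{K}\\
Q[\Xi]=\int\left(P|\Xi'|^2-U|\Xi|^2\right)dr,\qquad I[\Xi]=\int W|\Xi|^2dr .
\end{gather}
No transport coefficient enters $K$. The forms $Q$ and $I$ are those of Chandrasekhar's pulsation problem \cite{Chandra}, with the adiabatic speed of sound replaced by $c_\alpha$.

We shall use the following properties. Hardy's inequality $\int|f|^2r^{-4}dr\leq\frac49\int|f'|^2r^{-2}dr$ shows that $L_s$ is bounded on $\mathcal H$ and norm continuous in $s$. The estimate $|X(r)|^2\leq r^3\|X\|^2/3$ and Rellich's theorem show that $\int|X|^2r^{-2}dr$ is a compact form, and so is $I$. The ratio $U/W$ is bounded. By Eq.~(\ref{dalpha}), $K+\omega^2I$ is then equivalent to $\|X\|^2$ for any constant $\omega^2>\max|U/W|$.

Finally, weak solutions are regular modes. To see this, put $X=r^3X_1$. Up to terms $r^2X_1$ with smooth coefficients, $\Xi'/r^2$, $\delta\alpha$ and $E_0$ depend only on $rX_1'+3X_1$, while $E_2$ depends only on $rX_1'$. The identity
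\[
r^2(rf'+3f)(r\tilde f'+3\tilde f)=r^4f'\tilde f'+3(r^3f\tilde f)'
\]
turns the problem into a system with smooth coefficients for a radial $H^1$ function on a five-dimensional ball. This system is strongly elliptic, because $P,\chi>0$ and $\re g_0,\re g_2\geq0$. Its solutions are thus smooth, center included.

\subsection{Location and number of the growing modes}\label{count}

Two rates govern the spectrum:
\begin{equation}
\Omega^2=\max\Big\{0,-\inf_\Xi\frac{Q}{I}\Big\}\leq\max_r\frac{|U|}{W},\qquad
\frac1{s_E}=\max\Big\{0,\ \max_r\,e^{-\phi}(\tau_*-\tau)\Big\}.\label{rates}
\end{equation}
The first is a dynamical rate that depends only on the equilibrium. The second is infinite if $\tau\geq\tau_*$ everywhere. For Eckart's law it is the least redshifted value of $w/\kappa T$, the rate found in Refs.~\cite{HL85,MS}. We write $\ind$ for the largest dimension of a subspace on which a form is negative definite, and set
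\begin{equation}
\mathcal N=\ind K,\qquad Z=\ind Q .
\end{equation}
Both numbers are finite because $I$ is compact.

\emph{Step 1: a bound on the rates.} From Eq.~(\ref{L}),
\begin{multline}
\re\frac{L_s[X]}{s}=\left(\frac{K}{|s|^2}+I\right)\re s\\
+\int\left\{\frac{1+(\tau-\tau_*)\re\hat s}{\kappa T}|y|^2+\re\frac{g_0}{\hat s}\,|E_0|^2+\re\frac{g_2}{\hat s}\,|E_2|^2\right\}dV .
\end{multline}
For $0<\re s\leq s_E$ the integrand is non-negative. Moreover,
\[
K+|s|^2I\geq(|s|^2-\Omega^2)I+T_\infty\int\chi|\delta\alpha|^2dV .
\]
If $|s|>\Omega$, the right side is positive unless $\Xi=0$ and $\delta\alpha=0$, and then $b=0$ by Eq.~(\ref{dalpha}). Hence every mode with $0<\re s\leq s_E$ has $|s|\leq\Omega$. It also follows that $L_s$ is positive definite for real $s$ with $\Omega<s\leq s_E$.

\emph{Step 2: absence of oscillatory growth.} For $\im s\neq0$,
\begin{multline}
\frac{\im L_s[X]}{\im s}=2I\re s\\
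+\int\left\{\frac{1+2(\tau-\tau_*)\re\hat s}{\kappa T}|y|^2+\frac{\zeta|E_0|^2}{|1+\tau_0\hat s|^2}+\frac{4\eta|E_2|^2}{3|1+\tau_2\hat s|^2}\right\}dV .\label{imag}
\end{multline}
This is positive for $X\neq0$ and $0<\re s<s_E/2$, so all modes in that strip are real. For real $s$, the right side of Eq.~(\ref{imag}) equals $\partial_sL_s[X]$. Thus $L_s[X]$ increases strictly on $0<s<s_E/2$.

\emph{Step 3: the count.} Suppose that $2\Omega<s_E$. By Steps 1 and 2, all modes with $0<\re s\leq s_E$ lie in the real interval $(0,\Omega]$. We count them with a variational problem that depends on $s$, a device also used for Newtonian viscous stars \cite{JT}.

For $0<s<s_E/2$, the form $A_s=L_s+\omega^2I$ is an equivalent scalar product on $\mathcal H$. Let $\rho_1(s)\geq\rho_2(s)\geq\dots$ be the eigenvalues of the compact form $\omega^2I$ relative to $A_s$:
\begin{equation}
\rho_i(s)=\max_{\dim\mathcal V=i}\ \min_{0\neq X\in\mathcal V}\frac{\omega^2I[\Xi]}{A_s[X]} .
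\end{equation}
The multiplicity of $s$ as a mode is the number of $\rho_i(s)$ equal to one, and $\ind L_s$ is the number greater than one. Each $\rho_i$ is continuous because $A_s$ is. Where $\rho_i$ is positive it is strictly decreasing: on a subspace that is optimal at $s$, the quotient is strictly larger at any smaller value of $s$, by Step 2.

Since $L_s\geq K$, we have $\ind L_s\leq\mathcal N$. Equality holds for small $s$, because $L_s\to K$ on any fixed finite-dimensional subspace. For $\Omega<s<s_E/2$, all $\rho_i$ are less than one by Step 1. Therefore each of $\rho_1,\dots,\rho_{\mathcal N}$ takes the value one exactly once. The remaining $\rho_i$ never exceed one, so by strict monotonicity they never equal one. There are exactly $\mathcal N$ modes, counted with multiplicity.

\emph{Step 4: the case $\tau<\tau_*$.} Suppose that $\tau<\tau_*$ at some point, and hence on an interval. Take $\Xi=0$, and let $b$ range over a finite-dimensional space of smooth functions supported in that interval. Since $g_0,g_2=O(s)$,
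\[
\lim_{s\to+\infty}s^{-2}L_s[X]=\int\frac{\tau-\tau_*}{\kappa T}\,|y|^2e^{-\phi}dV<0\qquad(b\neq0).
\]
The dimension of the space is arbitrary, so $\ind L_s\to\infty$.

On any compact interval of positive $s$, we may repeat the construction of the $\rho_i$ with $\omega^2I$ replaced by a large multiple of the compact form $\int|X|^2r^{-2}dr$. These $\rho_i$ are again continuous. Hence $\ind L_s$ is finite, and it is constant on any interval free of modes. It follows that there are real modes with arbitrarily large $s$.

\subsection{Evaluation of the number of modes}

Define $\ell(\Xi)=\int\gamma e^{\lambda+\phi}\Xi'dr$ and $\bar\chi=\int\chi\,dV$. At fixed $\Xi$, Eq.~(\ref{dalpha}) and $b(0)=b(R)=0$ show that $\delta\alpha$ ranges over all square integrable functions with $\int\chi\,\delta\alpha\,dV=\ell(\Xi)$. Split $\delta\alpha$ into the constant $\ell/\bar\chi$ and a part of zero mean. The second part is independent of $\Xi$ and contributes a positive term to $K$. Hence
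\begin{equation}
\mathcal N=\ind\left(Q+T_\infty|\ell|^2/\bar\chi\right)\in\{Z-1,\,Z\}.\label{red}
\end{equation}

The equilibrium family decides between the two values. Assume $(\partial M/\partial\varepsilon_c)_\alpha\neq0$, and differentiate the family with respect to $\alpha$ at fixed $M$. Through Eq.~(\ref{unknowns}), this gives a static solution $(\Xi_1,b_1)$ of Eqs.~(\ref{dalpha}) and (\ref{eqXi}) with $\delta\alpha=1$.

At a wall, fixed $M$ means $\Xi_1(R)=0$, and the total particle number changes by $b_1(R)$. At a free surface, $0=\delta M=4\pi R^2w\,[\delta R-\xi_1(R)]$. Thus $\xi_1(R)=\delta R$ and $\Delta p(R)=0$, and the total particle number changes by $\delta N(R)+4\pi R^2e^\lambda n\,\delta R=b_1(R)$. In both cases Eq.~(\ref{eqXi}) and the integral of Eq.~(\ref{dalpha}) give
\begin{equation}
Q(\Xi_1,\cdot)=-T_\infty\ell(\cdot),\qquad (\partial N/\partial\alpha)_M=\bar\chi-\ell(\Xi_1).
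\end{equation}

We now use the standard argument for constrained quadratic forms \cite{Maddocks}. For real $\Xi$ and a real number $a$, complete the square in two ways:
\begin{align*}
Q[\Xi]+2T_\infty a\,\ell(\Xi)-T_\infty\bar\chi a^2
&=\left(Q[\Xi]+T_\infty\ell^2/\bar\chi\right)-T_\infty\bar\chi\left(a-\ell/\bar\chi\right)^2\\
&=Q[\Xi-a\Xi_1]-T_\infty(\partial N/\partial\alpha)_M\,a^2 .
\end{align*}
As a form in $(\Xi,a)$, the first line has index $\mathcal N+1$. Equating this to the index of the second line yields
\begin{equation}
\mathcal N=\begin{cases}Z,&(\partial N/\partial\alpha)_M>0,\\ Z-1,&(\partial N/\partial\alpha)_M\leq0.\end{cases}\label{index}
\end{equation}
Here $Z$ is the number of unstable radial modes of the ideal barotropic fluid with $\alpha$ held fixed. At a wall, Sturm's theorem identifies it with the number of zeros of $(\partial m(r)/\partial\varepsilon_c)_\alpha$ in $0<r<R$.

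For a sphere inside a wall, $\mathcal N$ also has a thermodynamic meaning. The following calculation is of the kind made in Refs.~\cite{SWZ,Roupas}. Regard $S=\int\sigma\,dV$ as a functional of $m(r)$ and $n(r)$, and let $\alpha$ keep its background value. The first variation of $S+\alpha N$ is $T_\infty^{-1}\int(e^{\lambda+\phi}\delta m)'dr$, which vanishes at fixed $M$. At fixed $M$ and $N$, the second variation of $S$ is therefore the Hessian of $S+\alpha N$. By Eq.~(\ref{hess}) and one integration by parts,
\begin{align}
-T_\infty\delta^2S&=\int e^\phi\left[\frac{c_\alpha^2\delta\varepsilon^2}{w}+T\chi\,\delta\alpha^2-\frac{2e^{2\lambda}\delta\varepsilon\,\delta m}{r}-\frac{3we^{4\lambda}\delta m^2}{r^2}\right]dV\nonumber\\
&=T_\infty\int\chi\,\delta\alpha^2dV+\int e^{\lambda+\phi}\left[\frac{c_\alpha^2\,\delta m'^2}{4\pi r^2w}-e^{2\lambda}(1+2r\phi')\frac{\delta m^2}{r^2}\right]dr .
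\end{align}
The last integral is also obtained from the static, inviscid part of Eq.~(\ref{euler}) with $\delta p=c_\alpha^2\delta\varepsilon$, on multiplying by $-e^{\lambda+\phi}\delta m/w=e^{\lambda+2\phi}\Xi$ and integrating. By Eq.~(\ref{eqXi}), it equals $Q[\Xi]$. The conditions $\delta M=\delta N(R)=0$ are exactly $\Xi(R)=b(R)=0$. Thus $K=-T_\infty\delta^2S$ on $\mathcal H$.

We have proved the following statement.

\medskip
\noindent\textbf{Theorem.} \emph{Consider radial fluctuations of a sphere that satisfies the assumptions of Sec.~II, and let $\Omega$ and $s_E$ be given by Eq.~(\ref{rates}).}
\begin{enumerate}
\item[(a)] \emph{If $\tau\geq\kappa T/w$ everywhere, there are exactly $\mathcal N$ growing modes, counted with multiplicity. Their rates are real and at most $\Omega$.}
\item[(b)] \emph{If $\tau<\kappa T/w$ anywhere, there are real modes with arbitrarily large rates. If also $2\Omega<s_E$, exactly $\mathcal N$ modes have $0<\re s\leq s_E$, and their rates are real and at most $\Omega$.}
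\item[(c)] \emph{The number $\mathcal N$ is given by Eq.~(\ref{red}) and is independent of all transport coefficients. When $(\partial M/\partial\varepsilon_c)_\alpha\neq0$, it is given by Eq.~(\ref{index}). Inside a wall, it is the largest dimension of a space of radial variations, at fixed $M$ and $N$, on which $\delta^2S$ is positive definite.}
\end{enumerate}

\subsection{Surfaces of vanishing density}\label{vanish}

Part (a) and Eq.~(\ref{red}) extend to a surface of polytropic type. Let $d=R-r$. Suppose that the assumptions of Sec.~II hold for $r<R$, and that $\phi$ and $\lambda$ are $C^1$ up to $R$. Suppose also that, near $R$, $w$ is comparable to $d^\nu$ for some $\nu>0$ and $c_\alpha^2$ is comparable to $d$. Finally, let $\chi$, $\gamma^2/\chi$, $\zeta$, $\eta$, $\tau_0$, $\tau_2$ and $\tau-\tau_*\geq0$ be bounded.

We impose the insulated, stress-free boundary condition in weak form. As test pairs we take the elements of the free surface space $\mathcal H$ whose $b$ vanishes near $R$. Modes are the null vectors of $L_s$ in the closure of these pairs under the norm $A_s^{1/2}$. By the boundedness assumptions, these norms are equivalent for all real $s>0$ and depend continuously on $s$, and $L_s$ is bounded for $\re s>0$.

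Near the surface, the Cauchy-Schwarz inequality gives
\[
|\Xi(r)-\Xi(R/2)|^2\leq\text{const}\cdot d^{-\nu}\int P|\Xi'|^2dr .
\]
A surface layer of thickness $d$ thus contributes at most $O(d)\,A_s[X]$ to $I$, and $I$ is still compact. Steps 1 to 3 use nothing else, so they apply unchanged.

It remains to evaluate $\ind K$, which by continuity may be done on test pairs. As $b$ varies, $b'/(4\pi r^2e^\lambda\chi)$ ranges over the functions of zero mean in $L^2(\chi\,dV)$ that vanish near $R$. These are dense among all functions of zero mean, so Eq.~(\ref{red}) follows as before.

\subsection{Homogeneous background: the Jeans wave number}

A uniform fluid at rest solves Einstein's equations when a cosmological constant is included. The solution is the Einstein static universe, a three-sphere of radius $(4\pi w)^{-1/2}$. It is the consistent counterpart of the background of Ref.~\cite{MS}. We set $f_0=f_2=0$ and consider any scalar harmonic, with
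\[
k^2=4\pi w\,l(l+2),\qquad \bar k^2=k^2-12\pi w>0,\qquad l=2,3,\dots
\]
Let $\Phi$ and $\Psi$ be the temporal and spatial potentials in the longitudinal gauge. In this subsection $v$, $q$ and $\varpi$ denote potentials, so that the velocity, heat flux and shear stress are $\nabla v$, $\nabla q$ and $\langle\nabla\nabla\varpi\rangle$. The scalar perturbation equations \cite{KS} are
\begin{gather}
\bar k^2\Psi=-4\pi\delta\varepsilon,\qquad s\Psi=-4\pi(wv+q),\qquad \Psi-\Phi=8\pi\varpi,\label{esu1}\\
s(wv+q)+w\Phi+\delta p+\Pi-\tfrac23\bar k^2\varpi=0,\label{esu2}
\end{gather}
together with $\theta=-k^2v-3s\Psi=-s\,\delta n/n$. The energy balance and the remaining Einstein equation follow from these. The heat law reads
\begin{equation}
\frac{1+\tau s}{\kappa T}\,q+\frac{\delta T}{T}+sv+\Phi-a_0\Pi+\tfrac23a_2\bar k^2\varpi=0 .\label{esu3}
\end{equation}

Put $\delta\varepsilon=-wx$ and $q=-swy/k^2$. Then $v=-s(x/\bar k^2-y/k^2)$, $\theta=s(x-y)$ and $\chi\,\delta\alpha=\gamma x+ny$. The stresses are $\Pi=-g_0E_0$ and $\varpi=\frac32g_2E_2$, where now $\hat s=s$ and
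\[
E_0=x-(1+wa_0)\,y,\qquad E_2=x/\bar k^2-(1+wa_2)\,y/k^2 .
\]
Take the negative of Eq.~(\ref{esu2}), and take Eq.~(\ref{esu2}) minus $w$ times Eq.~(\ref{esu3}). These two equations state that $(x,y)$ is a null vector of
\begin{multline}
L_s=w\left(c_\alpha^2+\frac{s^2-4\pi w}{\bar k^2}\right)|x|^2+\frac{T}{\chi}|\gamma x+ny|^2\\
+\frac{w^2s\,[1+(\tau-\tau_*)s]}{\kappa Tk^2}|y|^2+g_0|E_0|^2+k^2\bar k^2g_2|E_2|^2 .\label{Lesu}
\end{multline}
The exact dispersion relation is the vanishing of the determinant of this $2\times2$ form.

Equation (\ref{Lesu}) has the structure of Eq.~(\ref{L}), with $I=w|x|^2/\bar k^2$ and $\Omega^2=\max\{0,4\pi w-c_\alpha^2\bar k^2\}$. Steps 1 to 3 therefore apply with $\mathcal H=\mathbb C^2$. The form at $s=0$ has index one if $c_\alpha^2\bar k^2<4\pi w$, and index zero otherwise. For $\tau\geq\tau_*$, a harmonic thus has a growing mode if and only if
\begin{equation}
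k^2<k_J^2=4\pi(\varepsilon+p)\left(3+\frac1{c_\alpha^2}\right),\label{kJ}
\end{equation}
and this mode is unique and real.

For $\tau<\tau_*$ and $2\Omega<s_E$, the same statement holds in the strip $0<\re s\leq s_E$. Every harmonic then has a further real mode with $s>s_E$, since $L_s$ is positive definite at $s_E$ and is negative on $(0,1)$ for large $s$. This is the counterpart of the large root of Ref.~\cite{MS}.

For a classical ideal gas with energy per particle $e$ and specific heat $c_v$, Eq.~(\ref{thermo}) gives
\[
c_\alpha^2=\frac{T(e+T)}{e^2+c_vT^2}.
\]
At low temperature this reduces to the square of the isothermal speed of sound, and Eq.~(\ref{kJ}) reduces to the Newtonian criterion \cite{Kato}.

\section{Final remarks}

The two instabilities compared in Ref.~\cite{MS} come from different terms of Eq.~(\ref{L}). Gravitational collapse comes from the negative directions of $K$, which are finite in number and belong to the equilibrium state. The fast instability comes from the negative inertia $\tau-\tau_*$ of the heat displacement, in agreement with its interpretation in flat spacetime \cite{HL83,GAH}. Neither strong gravity nor viscosity removes it. Its rates are unbounded, so no norm of a fluctuation at a later time can be bounded by a constant times the same norm at the initial time. Nevertheless, when $2\Omega<s_E$, Eckart's coupling changes neither the number of Jeans modes nor their threshold. This condition holds by an enormous margin in ordinary matter, where $1/s_E$ is of order $10^{-34}$ seconds \cite{HL85}.

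For $\tau\geq\kappa T/w$, the first and second order laws considered here have the same threshold, and heat conduction cannot make a radial pulsation grow. The threshold is sensitive to the presence of conduction but not to its magnitude. In particular, Eq.~(\ref{kJ}) has no correction that depends on $\kappa$, unlike the wave number obtained in Ref.~\cite{Mendez} from an approximate factorization.

Setting $b=0$ in Eq.~(\ref{K}) gives Chandrasekhar's adiabatic functional, with $c_s^2=c_\alpha^2+T\gamma^2/(w\chi)$. A conducting sphere therefore has at least as many growing modes as the ideal one. In the Einstein static universe, the known condition $c_s^2>1/5$ for the stability of the adiabatic harmonics $l\geq2$ \cite{BEMT} becomes a condition on the smaller speed $c_\alpha$. If $c_\alpha^2<1/5<c_s^2$, any conductivity, however small, makes the harmonic $l=2$ unstable.

These results concern linear modes, and for spheres only radial ones. The proof relies on the reciprocity of the couplings in Eqs.~(\ref{bulk})--(\ref{Y}). It does not cover the general frame first order theories \cite{BDN,Kovtun}. Nor does it cover the truncations in which the viscous force $F$ is dropped from Eq.~(\ref{eqb}) while the stresses are still computed from the particle velocity \cite{CY,Guerrieri}, except when the viscosities vanish. Whether the same count holds in those theories at finite transport coefficients remains open.

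\end{document}
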